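\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{defi}[thr]{Definition}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{conjecture}[thr]{Conjecture}
\newtheorem{q}[thr]{Question}
\newtheorem{claim}{Claim}

\newcommand{\e}{\mathrm{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sizeof}[1]{\lvert#1\rvert}
\DeclareMathOperator{\ex}{ex}

\title{Random regular graphs and the Gan--Loh--Sudakov problem for long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $r\ge3$, we determine asymptotically as $k\to\infty$ the largest number of $k$-cycles per vertex in a graph of maximum degree $r$.
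It is $(1+o(1))\,r(r-1)^k/(\e(r-2)k^3)$ for odd $k$ and twice as much for even $k$.
Cliques and complete bipartite graphs are known to be extremal when $r$ is large in terms of $k$.
We show that for long cycles their role is taken by random regular graphs on about $(r-2)k^2/(2r)$ vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gan, Loh and Sudakov~\cite{GLS} conjectured, and Chase~\cite{Chase} proved, that a graph of given order and maximum degree at most $r$ has the most cliques of size $t\ge3$ when it consists of disjoint copies of $K_{r+1}$ and at most one smaller clique.
In the notation of Alon and Shikhelman~\cite{AS}, this determines $\ex(n,K_t,K_{1,r+1})$.
When other graphs are counted, the first quantity to understand is the following.

\begin{defi}
For a connected graph $H$, let $\gamma_r(H)$ be the supremum, over all graphs $G$ of maximum degree at most $r$, of the number of copies of $H$ in $G$ divided by $\sizeof{V(G)}$.
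Equivalently, $\gamma_r(H)=\lim_{n\to\infty}\ex(n,H,K_{1,r+1})/n$.
\end{defi}

Cambie, de Joannis de Verclos and Kang~\cite{CJK} settled the cases of trees and complete bipartite graphs, and raised the problem for cycles.
They asked whether, for $r$ large in terms of $k$, the value $\gamma_r(C_k)$ is attained by $K_{r+1}$ for odd $k$ and by $K_{r,r}$ for even $k$.
Lippner and Ortiz San Miguel~\cite{LO} confirmed this, and extended it to every connected graph that is not a tree.
They also showed that smaller degrees behave differently: for example, $\gamma_3(C_5)$ is attained by the Petersen graph.

If the degree is fixed and the cycle is long, then $K_{r+1}$ and $K_{r,r}$ contain no $k$-cycle at all.
Counting paths gives $\gamma_r(C_k)=O((r-1)^k/k)$, and to our knowledge the order of magnitude was not known, even for $r=3$.
We obtain the asymptotic value for every $r$.
Throughout, $\beta_k=1$ for odd $k$ and $\beta_k=2$ for even $k$.

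\begin{thr}\label{thr:main}
Fix $r\ge3$. As $k\to\infty$,
$$\gamma_r(C_k)=(1+o(1))\,\frac{\beta_k\,r}{\e\,(r-2)}\cdot\frac{(r-1)^k}{k^3}.$$
The same formula holds for $\ex(n,C_k,K_{1,r+1})/n$ whenever $n/k^2\to\infty$.
\end{thr}

The formula comes from a competition between two effects.
In a random $r$-regular graph on $m$ vertices, a long non-backtracking walk closes up with probability about $1/m$, which favours small $m$.
It avoids itself with probability about $\exp(-(1-2/r)k^2/(2m))$, which favours large $m$.
The best compromise is $m\sim(r-2)k^2/(2r)$, and this gives the lower bound in Section~\ref{sec:lower}.

The content of Theorem~\ref{thr:main} is that no graph does better, whatever its order or structure.
That a non-backtracking walk in any $m$-vertex regular graph of fixed degree at least $3$ meets itself after $O(\sqrt m)$ steps was conjectured by Alon and Peres and proved by Dozier~\cite{Doz}.
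This is the closest earlier result on self-avoidance that we know.
It does not apply here, since the host graph may be arbitrarily large, and we need the exact trade-off between closing up and avoiding oneself.

Section~\ref{sec:walks} expresses the cost of self-avoidance through the short walks that leave a cycle and return to it.
In Section~\ref{sec:spread} we deduce that a random $k$-cycle is unlikely to be found in a prescribed small set.
In Section~\ref{sec:upper} we replace self-avoidance by a penalty for returning to the vicinity of the starting point.
A spectral inequality then bounds the penalised count, and the factor $1/\e$ appears there as $\max_{x\ge0}x\e^{-x}$.

In what follows $r$ is fixed, $q=r-1$ and $k\to\infty$.
All asymptotic estimates are uniform in the host graph.

\section{Long cycles in random regular graphs}\label{sec:lower}

The lower bound is a standard first moment calculation in the configuration model~\cite{Bol}; see~\cite{Gar} for much more on long cycles in this model.

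\begin{prop}\label{prop:lower}
Let $m$ be an even integer closest to $(r-2)k^2/(2r)$.
Some graph of order $m$ and maximum degree at most $r$ has at least $(1-o(1))\beta_kq^k/(2\e k)$ cycles of length $k$.
\end{prop}

\begin{proof}
Write $(m)_k=m(m-1)\cdots(m-k+1)$.
Give each of $m$ vertices $r$ half-edges and pair these uniformly at random.
Since $k^3/m^2\to0$, the expected number of $k$-cycles is
$$\frac{(m)_k\,(rq)^k}{2k\prod_{i=0}^{k-1}(rm-2i-1)}=\frac{q^k}{2k}\exp\left(-\frac{k^2}{2m}+\frac{k^2}{rm}+o(1)\right)=(1+o(1))\frac{q^k}{2\e k}.$$
For even $k$, take two classes of $m/2$ vertices and pair half-edges only between the classes.
The expectation is then
$$\frac{\left((m/2)_{k/2}\right)^2(rq)^k}{k\,(rm/2)_k}=(1+o(1))\frac{q^k}{\e k}.$$
In both models, given that a particular $k$-cycle is present, the probability that one of its edges has a parallel edge is $O(k/m)=o(1)$.
So the underlying simple graph has the required number of $k$-cycles in expectation.
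\end{proof}

Disjoint copies of this graph give both lower bounds in Theorem~\ref{thr:main}.

\section{Non-backtracking walks and ears}\label{sec:walks}

For the upper bound we may assume that the host graph $G$ is $r$-regular.
Indeed, taking two copies of $G$ and joining each vertex of degree less than $r$ to its twin does not lower the number of $k$-cycles per vertex, and this can be repeated.

Let $n=\sizeof{V(G)}$ and let $\Omega$ be the set of the $rn$ \emph{arcs}, that is, directed edges.
An arc $x$ has a tail $x^-$ and a head $x^+$.
Write $x\to y$ if $y^-=x^+$ and $y$ is not the reverse of $x$.
The non-backtracking random walk has transition matrix $P$, where $P(x,y)=1/q$ if $x\to y$ and $P(x,y)=0$ otherwise.
This matrix is doubly stochastic, so $\norm P\le1$.
Here $\norm\cdot$ denotes the norm of $\ell^2(\Omega)$ or the corresponding operator norm.
Let $\Pi$ be the orthogonal projection onto the functions that depend only on the tail of an arc.

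\subsection{High powers of the transition matrix}

Although $P$ is not symmetric, its high powers nearly are.
The block decomposition in the next proof is the one used by Lubetzky and Peres~\cite{LP}.

\begin{lem}\label{lem:spec}
There is a symmetric matrix $S$ with $\norm S\le1$ such that the following hold for all $t\ge2$.
\begin{enumerate}
\item[(i)] $\norm{P^t-S^t}=O(t^{-1/2})$ and $\norm{(I-\Pi)S^t}=O(t^{-1/2})$.
\item[(ii)] For each $g\in\ell^2(\Omega)$, the function $\sup_{t'\ge t}\sizeof{(I-\Pi)P^{t'}g}$ has norm $O(t^{-1/2})\norm g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi$ run through an orthonormal eigenbasis of the adjacency matrix, with eigenvalue $\zeta$, and put $\varphi^\pm(x)=\varphi(x^\pm)$.
Then $P\varphi^-=\varphi^+$ and $P\varphi^+=(\zeta\varphi^+-\varphi^-)/q$.
The spaces spanned by $\varphi^-,\varphi^+$ are therefore invariant, and they are mutually orthogonal.
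On their orthogonal complement $P$ is $-1/q$ times the reversal of arcs, and there we put $S=0$.
On a one-dimensional space $P=\pm1$, and there we put $S=P$.

On a two-dimensional space the eigenvalues satisfy $\mu_1\mu_2=1/q$, say with $\sizeof{\mu_1}\ge\sizeof{\mu_2}$.
If $\sizeof{\mu_1}\le3/4$, then the block of $P^t$ has norm $O(t(3/4)^t)$, and we put $S=0$.
Otherwise both eigenvalues are real and $\sizeof{\mu_2}\le2/3$.
In a suitable orthonormal basis the block is $\left(\begin{smallmatrix}\mu_1&c\\0&\mu_2\end{smallmatrix}\right)$, where $c^2\le1-\mu_1^2$ because $\norm P\le1$.
We put $S=\operatorname{diag}(\mu_1,0)$.
A polynomial $p$ of this block has entries $p(\mu_1)$, $p(\mu_2)$ and $c\,(p(\mu_1)-p(\mu_2))/(\mu_1-\mu_2)$.
As $\sizeof\mu^t(1-\mu^2)=O(1/t)$ on $[-1,1]$, it follows that
$$\norm{P^t-S^t}=O(t^{-1/2})\quad\text{and}\quad\norm{P^t(I-P^2)}=O(1/t).$$

Considering the arcs at each vertex separately gives $\norm{Pg}^2=\norm{\Pi g}^2+q^{-2}\norm{(I-\Pi)g}^2$.
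Hence
$$\norm{(I-\Pi)g}^2\le\tfrac43\left(\norm g^2-\norm{P^2g}^2\right)\le\tfrac83\norm g\,\norm{(I-P^2)g}.$$
Replacing $g$ by $P^tg$ yields $\norm{(I-\Pi)P^t}=O(t^{-1/2})$, and (i) follows.

For (ii), let $g_t=(I-\Pi)P^tg$.
Splitting $P^t$ into two halves shows that $\norm{g_{t+2}-g_t}=O(t^{-3/2})\norm g$.
The supremum is at most $\sizeof{g_t}+\sizeof{g_{t+1}}+\sum_{t'\ge t}\sizeof{g_{t'+2}-g_{t'}}$, which has the required norm.
\end{proof}

\subsection{Ears of a cycle}

A \emph{rooted cycle} is a sequence $C=(E_i)_{i\in\mathbb Z_k}$ of arcs with $E_i\to E_{i+1}$ whose tails $X_i=E_i^-$ are distinct.
Each $k$-cycle gives $2k$ rooted cycles.
An \emph{exit at $i$} is one of the $r-2$ arcs that leave $X_i$ along an edge outside the cycle.
Writing $\mathbf 1_x$ for the row vector indicating $x$, we have
\begin{equation}\label{eq:exits}
\sum_{x\text{ exit at }i}\mathbf 1_x=q\,\mathbf 1_{E_{i-1}}P-\mathbf 1_{E_i}.
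\end{equation}
An \emph{ear} of length $\ell$ is a walk $x_1\to\dots\to x_\ell$ that starts with an exit and ends on its first return to $V(C)$.
Its inner vertices may repeat.
Its \emph{weight} is $q^{1-\ell}$, the probability that the random walk started at $x_1$ follows it.
The reverse of an ear is an ear of the same weight.
We write $\W_U(C)$ for the total weight of the ears of length at most $U$.

The next lemma says that if walks released from the exits crowd together, then there are many ears.

\begin{lem}\label{lem:ears}
Let $C$ be a rooted cycle, $Z\supseteq V(C)$ a set of vertices and $J$ a set of exits.
Let $w\ge1$ and $T\ge\log^2k$ be integers.
For each $x\in J$, release a non-backtracking random walk that occupies $x$ at a random time $\tau_x\in\{1,\dots,w\}$.
Remove a walk just after it has occupied an arc with head in $Z$.
Let $m_t(y)$ be the expected number of walks occupying $y$ at time $t$.

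Let $\W$ be the total weight of those ears of length at most $2(T+w)$ that have no inner vertex in $Z$ and that start in $J$ in both directions. Then
$$\norm{m_{T+w}}^2\le(1+o(1))\,\W/T+O(1/k).$$
If $w$ is even and every $\tau_x$ is uniform, then $\W/T$ can be replaced by $\W/(2T)$.
\end{lem}

\begin{proof}
Let $R_t=\sum m_t(y)m_t(y')$, summed over ordered pairs of distinct arcs with a common head outside $Z$.
A term of $R_t$ comes from two walks, released at times $\tau$ and $\tau'$.
They join to an ear of length $\ell=2t+2-\tau-\tau'$, and the product of their probabilities is $q$ times its weight.
The ear and the pair $(\tau,\tau')$ determine $t$, and $\tau+\tau'\equiv\ell\pmod2$.
Thus $\sum_{t<T+w}R_t\le q\W$, and the bound is $q\W/2$ in the uniform case.

For $t\ge w$ no new walks appear, so $\norm{m_t}$ is non-increasing.
Each arc has $q$ successors, and two distinct arcs with the same head have $q-1$ common successors. Hence
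$$\norm{m_{t+1}}^2\le\frac1q\norm{m_t}^2+\frac{q-1}{q^2}R_t\qquad(t\ge w).$$
Let $b=\lceil20\log k\rceil$.
Iterating this inequality from time $w$ and summing over the times in $(w+b,w+T]$ gives
$$(T-b)\norm{m_{T+w}}^2\le Tq^{-b}\norm{m_w}^2+\frac1q\sum_{t<T+w}R_t.$$
As $\norm{m_w}\le rk$, the lemma follows.
\end{proof}

\subsection{The cost of self-avoidance}

Consider a Markov chain on $\Omega$, running from time $t^-$ to time $t^+$, whose transition probabilities $\nu_t(x,y)$ vanish unless $x\to y$.
We allow row sums less than $1$, in which case the chain may die.
A \emph{path} is a trajectory $\omega=(E_{t^-},\dots,E_{t^+})$ that repeats no vertex, and we put $\nu(\omega)=\prod_t\nu_t(E_t,E_{t+1})$.

Fix an integer $U\ge1$.
Let $H_t(\omega)$ be the probability that the chain, continued from $(E_{t^-},\dots,E_t)$, repeats a vertex during its next $U$ steps and by time $t^+$. Put
$$\Lambda(\omega)=\frac1U\sum_{t^-\le t<t^+}H_t(\omega).$$

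\begin{lem}\label{lem:avoid}
For every first arc $E_{t^-}$, we have $\sum_\omega\nu(\omega)\e^{\Lambda(\omega)}\le1$, where the sum is over paths.
\end{lem}

\begin{proof}
Fix $c$ and cut time into blocks at the times $t\equiv c\pmod U$.
Given the past at such a time $t$, the chain survives the next block without a repetition with probability at most $1-H_t\le\e^{-H_t}$.
Summing out the blocks from last to first gives $\sum_\omega\nu(\omega)\exp(\sum_{t\equiv c}H_t(\omega))\le1$.
Now average over $c$ and use the convexity of the exponential function.
\end{proof}

\section{A random cycle is spread out}\label{sec:spread}

Let $N$ be the number of rooted cycles in $G$.
The upper bound in Theorem~\ref{thr:main} states that
\begin{equation}\label{eq:goal}
N\le(1+o(1))\,\frac{2\beta_k}{\e(r-2)}\cdot\frac{rn\,q^k}{k^2}.
\end{equation}
So from now on we assume that $N\ge nq^k/(2k^2)$.
Probabilities and expectations refer to a uniformly random rooted cycle $C$, whose distribution is invariant under rotation of the indices.

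\begin{lem}\label{lem:fewears}
For $1\le U\le k/5$, we have $\EE\,\W_U(C)=O(U\log k)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:avoid} with $\nu_t=P$ to the paths $(E_0,\dots,E_{k-2})$.
By Jensen's inequality, $\EE\Lambda\le\log(rnq^{k-2}/N)=O(\log k)$.

Consider the ears of length at most $U$ with both ends at indices in $[1,k-1-U]$.
By reversal, at least half of their weight is on ears that lead from an index $i$ to an index $j\le i$.
Each of these contributes $1/q$ times its weight to $H_{i-1}$, through disjoint events.
By rotation invariance, the ears considered have expected weight at least $\frac12\EE\,\W_U$.
So $\EE\,\W_U\le4qU\,\EE\Lambda$.
\end{proof}

\begin{lem}\label{lem:trap}
Let $T,\ell$ be integers with $\log^2k\le T\le k/20$ and $2T\le\ell<k$.
For each arc $z$, let $A(z)$ be a set of at most $\alpha$ arcs. Then
$$\PP\big(E_\ell\in A(E_0)\big)=O\left(\sqrt{\frac{T\log k}{k-\ell}}+\sqrt{\frac{\alpha\log k}{Tk}}+\frac1T\right).$$
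\end{lem}

\begin{proof}
For $1\le t<k$, let $\varepsilon_t$ be $\log q$ minus the conditional entropy of $E_t$ given $E_0,\dots,E_{t-1}$.
These numbers are non-negative, and they are non-decreasing by rotation invariance.
By the chain rule, their sum is at most $\log(rnq^{k-1}/N)=O(\log k)$.
Hence $\varepsilon_t=O(\log k/(k-\ell))$ for all $t\le\ell$.

For $\ell-2T\le i\le\ell$, let $y_i$ be the probability that the non-backtracking random walk started at $E_i$ is in $A(E_0)$ after $\ell-i$ steps.
Given $E_0,\dots,E_i$, the law of $(E_{i+1},\dots,E_\ell)$ has expected relative entropy $\varepsilon_{i+1}+\dots+\varepsilon_\ell$ with respect to that walk.
By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\PP\big(E_\ell\in A(E_0)\big)\le\EE y_i+O\left(\sqrt{T\log k/(k-\ell)}\right).
\end{equation}

Apply Lemma~\ref{lem:ears} with $Z=V(C)$ and $w=T$.
Release the exits at $i$ at time $i-\ell+2T$, for $\ell-2T<i\le\ell-T$.
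Let $\W'$ be the weight of the ears of length at most $4T$ that start with one of these exits.
By rotation invariance and Lemma~\ref{lem:fewears}, $\EE\,\W'=O(T^2\log k/k)$.
Consequently $\EE\norm{m_{2T}}^2=O(T\log k/k)$.

If no walk were removed, then by~\eqref{eq:exits} the expected number of walks in $A(E_0)$ at time $2T$ would be $\sum_i(qy_{i-1}-y_i)\ge\sum_iy_i-q$.
The expected number of walks removed before then is at most $\W'$.
By the Cauchy--Schwarz inequality,
$$\sum_{\ell-2T<i\le\ell-T}y_i\le q+\W'+\sqrt\alpha\,\norm{m_{2T}}.$$
Take expectations, divide by $T$ and use~\eqref{eq:pinsker}.
The resulting term $T\log k/k$ is absorbed by the first term in the statement, unless that term exceeds $1$, in which case there is nothing to prove.
\end{proof}

\section{The upper bound}\label{sec:upper}

We now prove~\eqref{eq:goal}, which completes the proof of Theorem~\ref{thr:main}.
Fix $0<\delta<1$ and let $\lambda=k^{1/100}$.
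Let $s,\Delta,\Gamma,T,w$ be even integers closest to
$$k/\lambda,\qquad k/\lambda^4,\qquad k/\lambda^7,\qquad\lambda^4,\qquad\lambda^3,$$
respectively, and put
$$U=2T+3w,\qquad M=\left\lfloor\frac{k-12s}{\Delta}\right\rfloor-1,\qquad\xi=\frac{r\lambda^2}{k^2},\qquad\eta=\frac1{\lambda k^2},\qquad\kappa=(1-\delta)\frac{(r-2)k\Delta}2.$$

\subsection{A penalty for returning to the root}

For vertices $u,v$, let $p(u,v)$ be the number of non-backtracking walks of length $s$ from $u$ to $v$, divided by $rq^{s-1}$.
Call the pair $u,v$ \emph{light} if $p(u,v)\le\lambda^2/k^2$.
Let $Q(x,y)=P^s(x,y)$ if the pair $x^-,y^-$ is light, and $Q(x,y)=0$ otherwise.
Since $p$ is symmetric, so is $\Pi Q\Pi$.

The matrix $Q$ has entries in $[0,\xi]$, and its row and column sums are at most $1$.
These properties survive multiplication by doubly stochastic matrices on either side.
In particular they hold for $B^\circ$ and $V$, where
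$$W=\frac1w\sum_{j=0}^{w-1}P^j,\qquad B=P^{3s}W,\qquad B^\circ=P^sQP^sW,\qquad V=B^\circ B^\tp.$$
Note that $B^\circ\le B$ entrywise.

Call a rooted cycle \emph{light} if the pairs $X_s,X_{2s}$ and $X_{k-2s},X_{k-s}$ are both light.
Each vertex is in at most $k^2/\lambda^2$ pairs that are not light.
So Lemma~\ref{lem:trap}, with $\ell=s$ and with $\lfloor k/\lambda^{3/2}\rfloor$ in the role of $T$, shows that
\begin{equation}\label{eq:light}
\PP(C\text{ is light})=1-o(1).
\end{equation}

For an \emph{offset} $a\in\{0,\dots,\Delta-1\}$, define the \emph{checkpoints} $t_j=6s+a+j\Delta$ for $0\le j\le M$.
Then $6s<k-t_M\le6s+2\Delta$.
The \emph{penalty} of a rooted cycle is
$$\Theta(C,a)=\kappa\sum_{j=0}^MV(E_0,E_{t_j}).$$
Put $F=P^sQP^{t_0-2s}$ and $F'=P^{k-t_M-2s}QP^s$.
For an arc $z$, write $f=F(z,\cdot)$, $f'=F'(\cdot,z)$ and $\psi=V(z,\cdot)$.
Let $D$ be the diagonal matrix with entries $\e^{-\kappa\psi(x)}$, and let
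$$\Xi(z,a)=\big\langle f,\,D(P^\Delta D)^Mf'\big\rangle.$$
This is a penalised count of closed walks from $z$, with no self-avoidance imposed.
Inequality~\eqref{eq:key} below, which controls it, is in the spirit of known bounds on the probability of first hitting a state at a prescribed time~\cite{NPZ}.

\begin{claim}\label{claim:spectral}
For every offset $a$, we have $\sum_{z\in\Omega}\Xi(z,a)\le\left(\dfrac{\beta_k}{\e\kappa M}+o(k^{-2})\right)rn$.
\end{claim}

\begin{proof}
Fix $z$, and let $Y=D^{1/2}S^\Delta D^{1/2}$ and $R=D^{1/2}Y^MD^{1/2}$.
As $\Delta$ is even, $0\preceq Y\preceq D$ in the positive semidefinite order.
We first show that every vector $g$ vanishing outside the support of $\psi$ satisfies
\begin{equation}\label{eq:key}
\langle g,Rg\rangle\le\frac1{\e\kappa M}\sum_{x:\,\psi(x)>0}\frac{g(x)^2}{\psi(x)}.
\end{equation}
Let $h=D^{1/2}g$ and $c=\sum_xg(x)^2/(\e^{\kappa\psi(x)}-1)$, summed over the support of $\psi$.
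By the Cauchy--Schwarz inequality, $hh^\tp\preceq c(I-D)\preceq c(I-Y)$.
Evaluating these forms at $Y^Mh$ gives
$$\langle h,Y^Mh\rangle^2\le c\,\langle h,Y^{2M}(I-Y)h\rangle\le c\max_{0\le y\le1}y^M(1-y)\cdot\langle h,Y^Mh\rangle.$$
The maximum is at most $1/(\e M)$, and $\e^{\kappa\psi}-1\ge\kappa\psi$. This proves~\eqref{eq:key}.

Next we compare $f$, $f'$ and $\psi$.
By Lemma~\ref{lem:spec}(i) and the bound $\norm{S^t(I-S^2)}=O(1/t)$, the following approximations hold up to $O(\Delta/s)=O(\lambda^{-3})$ in operator norm.
\begin{itemize}
\item $P^s$ and its transpose are close to $S^s\Pi$.
\item For $4s\le t\le4s+2\Delta$, both $P^t$ and its transpose are close to $\Pi S^{4s+(t\bmod2)}$.
\item $P^sWB^\tp$ is close to $\Pi S^{4s}(I+S)/2$.
\end{itemize}
Write $\approx$ for equality up to $O(\lambda^{-3}\sqrt{\xi rn})$ in Hilbert--Schmidt norm.
The Hilbert--Schmidt norm of $Q$ is at most $\sqrt{\xi rn}$, and $\Pi Q\Pi$ is symmetric.
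So with $K=S^s\Pi Q\Pi S^{4s}$,
$$F\approx KS^{a\bmod2},\quad FP\approx KS^{(a+1)\bmod2},\quad F'^\tp\approx KS^{(k-a)\bmod2},\quad2V\approx K(I+S).$$
Hence $F+FP\approx2V$.
Moreover $F'^\tp\approx F$ if $k$ is even, and $F'^\tp\approx FP$ if $k$ is odd.

We also have $\norm{D(P^\Delta D)^M-R}=O(M\Delta^{-1/2})=O(\lambda^{-3})$, and $\norm R\le1$.
By the Cauchy--Schwarz inequality, any one of these replacements changes the sum over $z$ by $O(\lambda^{-3}\xi rn)=o(rn/k^2)$.
In particular, it suffices to bound $\sum_z\langle f,Rf'\rangle$.

Suppose that $k$ is odd.
As $R\succeq0$, we have $\langle f,Rf'\rangle\le\frac14\langle f+f',R(f+f')\rangle$, and we may replace $f+f'$ by $2\psi$.
By~\eqref{eq:key}, $\langle\psi,R\psi\rangle\le1/(\e\kappa M)$.

Suppose that $k$ is even, and let $g=\min(f,2\psi)$.
Since $0\le f-g\le\sizeof{f+fP-2\psi}$, we may replace both $f$ and $f'$ by $g$.
As $g^2/\psi\le2f$, inequality~\eqref{eq:key} gives $\langle g,Rg\rangle\le2/(\e\kappa M)$.
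\end{proof}

\subsection{Self-avoidance pays the penalty}

Fix $z$ and $a$.
Let $D_t=D$ if $t$ is a checkpoint and $D_t=I$ otherwise.
Define $h_{t_M}=Df'$, and $h_t=D_tPh_{t+1}$ for $t_0\le t<t_M$.
Then $\langle f,h_{t_0}\rangle=\Xi(z,a)$.
Each $h_t$ has entries in $[0,\xi]$ and sum at most $1$, so $\norm{h_t}^2\le\xi$.
We use the following variant of Doob's transform:
$$\nu_t(x,y)=D_t(x,x)\,P(x,y)\,\frac{h_{t+1}(y)+\eta}{h_t(x)+\eta}\qquad(t_0\le t<t_M).$$
Its row sums are at most $1$.
For a rooted cycle $C$ with $E_0=z$, let $\Lambda(C,a)$ be the quantity of Lemma~\ref{lem:avoid} for this chain and the path $(E_{t_0},\dots,E_{t_M})$.

\begin{claim}\label{claim:count}
Summing over the light rooted cycles with $E_0=z$, we have
$$q^{-k}\sum_C\e^{\Lambda(C,a)-\Theta(C,a)}\le\Xi(z,a)+\eta.$$
\end{claim}

\begin{proof}
Fix a path $\omega=(E_{t_0},\dots,E_{t_M})$.
The number of its completions to a light rooted cycle with $E_0=z$ is at most $q^{k-(t_M-t_0)}f(E_{t_0})f'(E_{t_M})$.
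The product defining $\nu(\omega)$ telescopes, which gives
$$q^{-(t_M-t_0)}\,\e^{-\Theta}f'(E_{t_M})\le\nu(\omega)\big(h_{t_0}(E_{t_0})+\eta\big).$$
By Lemma~\ref{lem:avoid}, the left-hand side of the claim is therefore at most $\sum_xf(x)(h_{t_0}(x)+\eta)$, and this is at most $\Xi(z,a)+\eta$.
\end{proof}

Let $\M=\{7s,\dots,k-7s\}$ be the set of \emph{middle} indices.

\begin{claim}\label{claim:pay}
For every offset $a$, with probability $1-o(1)$ the rooted cycle $C$ is light and satisfies
\begin{equation}\label{eq:pay}
\Lambda(C,a)\ge(1-o(1))\,\frac{r-2}2\sum_{i,j\in\M}V(E_i,E_j)-o(1).
\end{equation}
\end{claim}

\begin{proof}
We first show that the chain $\nu$ is almost the ordinary non-backtracking walk outside a small set of vertices.
Given $z=E_0$, call a vertex $v$ \emph{rough} if $\sizeof{(I-\Pi)h_t(y)}>\eta\lambda^{-5}$ for some arc $y$ with tail $v$ and some $t$ with $t_j<t\le t_{j+1}-\Gamma$ for a $j<M$.
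For such $t$ we have $h_t=P^{t_{j+1}-t}h_{t_{j+1}}$.
By Lemma~\ref{lem:spec}(ii), the number of rough vertices is
$$O\left(M\cdot\frac\xi\Gamma\cdot\frac{\lambda^{10}}{\eta^2}\right)=O(\lambda^{25}k).$$
Suppose that $x\to y$, that $x^+$ is not rough and that $t_j<t<t_{j+1}-\Gamma$.
Then $h_t(x)$ is an average of values of $h_{t+1}$ on arcs leaving $x^+$, so $\sizeof{h_{t+1}(y)-h_t(x)}\le2\eta\lambda^{-5}$. Hence
\begin{equation}\label{eq:free}
\nu_t(x,y)\ge(1-2\lambda^{-5})/q.
\end{equation}

Call $i\in\M$ \emph{clean} if it is at distance more than $2\Gamma$ from every checkpoint and none of $X_{i-w},\dots,X_i$ is rough.
Apply Lemma~\ref{lem:ears} with uniform release times.
Take for $J$ the exits at clean indices, and for $Z$ the set $V(C)$ together with the rough vertices.
Let $\W$ and $m=m_{T+w}$ be as in that lemma.

At least half of the weight $\W$ is on ears that lead from a clean index $i$ to a clean index $j\le i$.
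Take such an ear and an integer $0\le u\le w$.
From time $i-1-u$, the chain may follow $C$ for $u$ steps and then follow the ear.
This takes at most $U$ steps and repeats a vertex.
By~\eqref{eq:free} and $U\lambda^{-5}\to0$, it has probability at least $(1-o(1))q^{-u-1}$ times the weight of the ear.
For a given starting time these events are disjoint.
As $\sum_{u\ge0}q^{-u-1}=1/(r-2)$ and $U\sim2T$, we obtain
\begin{equation}\label{eq:Lm}
\Lambda(C,a)\ge(1-o(1))\frac{\W}{2(r-2)U}\ge(1-o(1))\frac{\norm m^2}{2(r-2)}-o(1).
\end{equation}

To estimate $\norm m$, define the row vectors
$$\rho=\frac{mP^{3s-T}}{r-2},\qquad\sigma=\sum_{i\in\M}B(E_i,\cdot),\qquad\sigma^\circ=\sum_{i\in\M}B^\circ(E_i,\cdot).$$
We will show that
\begin{equation}\label{eq:loss}
\EE\norm{\rho-\sigma}_1=O(k/\lambda^3).
\end{equation}
If all middle indices were clean and no walk were removed, then $(r-2)\rho$ would be the sum of $B(x,\cdot)$ over the exits $x$ at middle indices.
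Each row of $PB-B$ has $\ell^1$-norm at most $2/w$.
So by~\eqref{eq:exits}, this sum is within $O(k/w)=O(k/\lambda^3)$ of $(r-2)\sigma$ in $\ell^1$.

It remains to count the walks that are omitted or removed.
There are $O(M\Gamma)=O(k/\lambda^3)$ indices near checkpoints.
The walks removed at $V(C)$ contribute at most $\W_U(C)$, which has expectation $O(\lambda^4\log k)$ by Lemma~\ref{lem:fewears}.

To deal with rough vertices, let $b(x)$ be the probability that one of the first $U+1$ arcs of the non-backtracking random walk started at $x$ has a rough head.
As $P$ is doubly stochastic, $\sum_xb(x)=O(\lambda^{29}k)$.
So the set of arcs with $b(x)>\lambda^{-7}$ has size $O(\lambda^{36}k)$, and it depends only on $E_0$ and $a$.
Lemma~\ref{lem:trap}, with $\lfloor k^{2/3}\rfloor$ in the role of $T$, now gives
$$\EE\,b(E_\ell)\le\lambda^{-7}+O(k^{-1/7})=O(\lambda^{-7})\qquad(6s\le\ell\le k-6s).$$
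If $X_i$ is rough, then $b(E_{i-1})=1$.
So the expected number of middle indices that fail to be clean because of a rough vertex is $O(kw\lambda^{-7})$.
Among the walks released at $i$, the expected number removed at a rough vertex is at most $q\,b(E_{i-1})$.
Altogether this proves~\eqref{eq:loss}.

By~\eqref{eq:light}, \eqref{eq:loss} and Markov's inequality, with probability $1-o(1)$ the cycle is light and $\norm{\rho-\sigma}_1\le k/\lambda^{5/2}$.
We have $0\le\sigma^\circ\le\sigma$ and $\norm{\sigma^\circ}_\infty\le k\xi=r\lambda^2/k$. On this event, therefore,
$$\frac{\norm m^2}{(r-2)^2}\ge\norm\rho^2\ge2\langle\rho,\sigma^\circ\rangle-\norm{\sigma^\circ}^2\ge\langle\sigma,\sigma^\circ\rangle-2r\lambda^{-1/2}.$$
Finally $\langle\sigma,\sigma^\circ\rangle=\sum_{i,j\in\M}V(E_i,E_j)$, and~\eqref{eq:Lm} gives~\eqref{eq:pay}.
\end{proof}

\subsection{Averaging over the root}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
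Call a pair $(C,a)$ \emph{good} if $C$ is light and satisfies~\eqref{eq:pay}.
Each oriented $k$-cycle gives $k\Delta$ pairs, one for each choice of root and offset.
By Claim~\ref{claim:pay} and Markov's inequality, for all but an $o(1)$ fraction of the $N/k$ oriented cycles, all but an $o(1)$ fraction of these pairs are good.

Fix such an oriented cycle, and let $\Sigma=\sum_{i,j\in\mathbb Z_k}V(E_i,E_j)$, which does not depend on the root.
Any two of its arcs both have middle indices for all but $O(s)=o(k)$ choices of the root.
Since $V\ge0$, summing~\eqref{eq:pay} over the good pairs gives
$$\sum_{\text{good}}\Lambda\ge(1-o(1))\,k\Delta\,\frac{r-2}2\,\Sigma-o(k\Delta).$$
For a fixed root, each index is a checkpoint for at most one offset. Hence
$$\sum_{\text{good}}\Theta\le\kappa\Sigma=(1-\delta)\,k\Delta\,\frac{r-2}2\,\Sigma.$$
So the average of $\Lambda-\Theta$ over the good pairs is at least $-o(1)$.
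By Jensen's inequality, $\sum_{\text{good}}\e^{\Lambda-\Theta}\ge(1-o(1))k\Delta$.

Now sum over these oriented cycles and apply Claims~\ref{claim:count} and~\ref{claim:spectral}:
$$(1-o(1))\,N\Delta q^{-k}\le\sum_a\sum_z\big(\Xi(z,a)+\eta\big)\le\Delta\,rn\left(\frac{\beta_k}{\e\kappa M}+o(k^{-2})\right).$$
We have $\kappa M\sim(1-\delta)(r-2)k^2/2$, and $\delta>0$ was arbitrary.
This proves~\eqref{eq:goal}.
As $G$ has $N/(2k)$ cycles of length $k$, the upper bound follows, and Proposition~\ref{prop:lower} supplies the lower bound.
\end{proof}

\section{Conclusion}

The Gan--Loh--Sudakov problem for cycles is now understood at both ends of its range: exactly when $r$ is large in terms of $k$~\cite{LO}, and asymptotically when $k$ is large in terms of $r$.
Our proof treats $r$ as fixed and does not cover the range in between.
We expect a single formula to hold there.

\begin{conjecture}\label{conj:all}
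As $k\to\infty$, uniformly in $r\ge3$,
$$\gamma_r(C_k)=(1+o(1))\,\frac{\beta_k(r-1)^k}{2k}\,\max_{m\ge\beta_kr}\ \frac1m\exp\left(-\frac{(r-2)k^2}{2rm}\right).$$
\end{conjecture}

The boundary value $m=\beta_kr$ corresponds to $K_{r+1}$ or $K_{r,r}$.
The conjecture thus predicts that these graphs become asymptotically extremal at $r\sim k^2/2$ for odd $k$ and at $r\sim k^2/4$ for even $k$.

Theorem~\ref{thr:main} determines the extremal value but does not describe all graphs that come close to it.
The following would be a natural stability version.

\begin{q}
Fix $r\ge3$ and suppose that $G$ has maximum degree $r$ and $(1-o(1))\gamma_r(C_k)$ cycles of length $k$ per vertex.
Can one delete $o(\sizeof{V(G)}/k)$ edges so that almost all vertices lie in components of order $(1+o(1))(r-2)k^2/(2r)$?
\end{q}

\end{document}
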